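\documentclass[a4paper,10pt]{article}

\title{The domain of convergence of McShane-type identities\\ for orientable and nonorientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{note}{Note}

\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{C})}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{C})}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\arcs}{\vec{\triangle}}
\newcommand{\len}[1]{\lvert#1\rvert_\rho}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}

\begin{document}

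\maketitle

\begin{abstract}
For every punctured surface $F$ with $\chi(F)\leq-2$, orientable or not, we determine the representations $\pi_1(F)\to\PSL$ for which McShane's series converges absolutely, and we show that the identity holds for all of them. The representations need not be discrete or faithful, and the boundary holonomy is arbitrary.
\end{abstract}

\section{Introduction}

McShane's identity \cite{mcshane} expresses the length of a horocycle on a cusped hyperbolic surface as a series over simple closed geodesics. Mirzakhani \cite{mirzakhani} and Tan--Wong--Zhang \cite{twzcone} found versions for bordered surfaces and cone surfaces, and Norbury \cite{norbury} found one for nonorientable surfaces. The summands of these identities depend only on eigenvalues of the holonomy. They therefore make sense for general representations into $\PSL$, and one may ask for exactly which representations the identities remain true.\medskip

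Let $F$ be a compact connected surface with a distinguished boundary component $p$. Let $\mathcal{S}(F)$ denote the set of isotopy classes of the following essential subsurfaces having $p$ as a boundary component:
\begin{itemize}
\item pairs of pants, recorded by their other two cuffs $\{\alpha,\beta\}$, which may be peripheral or bound M\"obius bands; here we set $\alpha\cdot\beta=0$;
\item $1$-holed M\"obius bands, recorded by the two $1$-sided simple closed curves $\{\alpha,\beta\}$ that they contain; here $\alpha\cdot\beta=1$.
\end{itemize}
We call $\rho:\pi_1(F)\to\PSL$ \emph{type-preserving} if it sends every boundary component to a parabolic element. Other parabolics are allowed. The following theorem is due to Akiyoshi--Miyachi--Sakuma for orientable surfaces and to Huang for nonorientable ones.

\begin{thm*}[Quasifuchsian identity \cite{amsgroups,huang}]
If $\rho$ is type-preserving and quasifuchsian, then
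\begin{align}\label{eq:mcshane}
\sum_{\{\alpha,\beta\}\in\mathcal{S}(F)}\left(e^{\frac12(\ell_\alpha(\rho)+\ell_\beta(\rho))}+(-1)^{\alpha\cdot\beta}\right)^{-1}=\frac12,
\end{align}
where $\ell$ denotes complex length. The series converges absolutely.
\end{thm*}

This is proved by analytic continuation from the Fuchsian locus. For the once-punctured torus, Bowditch's method of Markoff triples \cite{bowditch} led to a complete answer to our question.

\begin{thm*}[Once-punctured torus \cite{bowditch,amstorus,twznec}]
For a type-preserving representation of the once-punctured torus group with commutator trace $-2$, the series \eqref{eq:mcshane} converges absolutely to $\frac12$ if and only if no non-peripheral simple closed curve has trace in $(-2,2)$ and only finitely many have trace of modulus at most $2$.
\end{thm*}

Tan--Wong--Zhang \cite{twznec} extend this criterion to non-parabolic boundary holonomy, and raise the problem of extending it to other surfaces. Sufficient conditions beyond quasifuchsian space are known in the following cases:
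\begin{itemize}
\item classical Schottky representations of orientable surface groups \cite{twzschottky}, again by analytic continuation;
\item the projective plane with three punctures \cite{huangnorbury,hutanzhang} or three holes \cite{malonipalesi}, by trace relations special to that surface.
\end{itemize}

\subsection{Main results}

We solve this problem for every surface with $\chi(F)\leq-2$. Write $\len{\gamma}\geq0$ for the translation length of $\rho(\gamma)$ on $\HH^3$.

\begin{dfn}[Proper representations]
We call $\rho$ \emph{proper} if, for each $B$, only finitely many isotopy classes of simple closed curves $\gamma$ on $F$ satisfy $\len{\gamma}\leq B$.
\end{dfn}

\begin{thm}[Identity for type-preserving representations]\label{thm:tp}
Let $\chi(F)\leq-2$ and let $\rho:\pi_1(F)\to\PSL$ be type-preserving. The series in \eqref{eq:mcshane} converges absolutely if and only if $\rho$ is proper, and in that case its sum is $\frac12$. (See \S\ref{sec:lengths} for the meaning of the summands.)
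\end{thm}

Quasifuchsian representations are proper, and so are many others.

\begin{cor}[Identity for Kleinian surface groups]\label{cor:kleinian}
Let $\chi(F)\leq-2$ and let $\rho$ be discrete, faithful and type-preserving.
\begin{enumerate}
\item If $\rho$ is geometrically finite, then \eqref{eq:mcshane} holds.
\item If $F$ is orientable and $\rho$ is geometrically infinite, then the series does not converge absolutely.
\item If $F$ is nonorientable and $\rho$ has no accidental parabolics, then \eqref{eq:mcshane} holds, even when $\rho$ is geometrically infinite.
\end{enumerate}
\end{cor}

\begin{cor}[Indiscrete examples]\label{cor:indiscrete}
Every nonorientable $F$ with $\chi(F)\leq-2$ has indiscrete type-preserving representations satisfying \eqref{eq:mcshane}.
\end{cor}

For general boundary holonomy we index by the set $\arcs$ of isotopy classes of oriented essential simple arcs with both ends on $p$. Taking a regular neighborhood of $\sigma\cup p$ defines a two-to-one map $\sigma\mapsto\{\alpha,\beta\}$ from $\arcs$ onto $\mathcal{S}(F)$. We write
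\[
\epsilon_\sigma=(-1)^{\alpha\cdot\beta},\qquad u_\sigma=e^{\frac12(\ell_\alpha(\rho)+\ell_\beta(\rho))},\qquad s=e^{\frac12\ell_p(\rho)},
\]
with the sign conventions of \S\ref{sec:lengths}. We call an essential simple closed curve \emph{twistable} if it is $2$-sided, is not peripheral and does not bound a M\"obius band. We call an essential embedded pair of pants $Q\subset F$ \emph{irreducible} if $\rho(\pi_1(Q))$ fixes no point of $\hat{\mathbb{C}}$.

\begin{thm}[Identity for arbitrary representations]\label{thm:main}
Let $\chi(F)\leq-2$ and let $\rho:\pi_1(F)\to\PSL$ be any representation. There is a constant $L$, depending only on $F$ and on an upper bound for the translation lengths of the boundary components, such that the following are equivalent:
\begin{itemize}
\item[(a)] $\sum_{\sigma\in\arcs}|u_\sigma|^{-1}<\infty$;
\item[(b)] $\rho$ is proper and every pair of pants is irreducible;
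\item[(c)] only finitely many simple closed curves satisfy $\len{\gamma}\leq L$, every twistable curve is sent to a loxodromic or parabolic element, and every pair of pants is irreducible.
\end{itemize}
When these conditions hold, $\rho(p)\neq1$, no numerator or denominator below vanishes, and
\begin{align}
\sum_{\sigma\in\arcs}\frac{1}{u_\sigma+\epsilon_\sigma}&=1&&\text{if $\rho(p)$ is parabolic,}\label{eq:sum}\\
\prod_{\sigma\in\arcs}\left(\frac{u_\sigma+\epsilon_\sigma s}{u_\sigma+\epsilon_\sigma s^{-1}}\right)^{\epsilon_\sigma}&=s^2&&\text{if $\rho(p)$ is loxodromic or elliptic.}\label{eq:product}
\end{align}
\end{thm}

The left side of \eqref{eq:sum} or \eqref{eq:product} converges absolutely exactly when (a) holds. Thus each identity is true on its entire domain of absolute convergence.

\begin{note}
For a bordered hyperbolic surface, the logarithm of \eqref{eq:product} is the identity of Mirzakhani and Norbury. The two orientations of the arc in a pair of pants together contribute Mirzakhani's summand $D$, or her summand $R$ if $\alpha$ or $\beta$ is peripheral. Absolute convergence in Theorem~\ref{thm:main} refers to the terms as written, before any grouping.
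\end{note}

\begin{note}
We do not treat the four surfaces with $\chi=-1$. For two of them the series is finite; for the torus and the Klein bottle see \cite{twznec} and \cite{norbury}. Nor do we address Bowditch's conjecture \cite{bowditch}, whose analogue here would say that proper type-preserving representations of orientable surface groups are discrete.
\end{note}

Analytic continuation is unavailable to us, since we do not know that the domain in Theorem~\ref{thm:main} is connected. We instead place each simple arc on a pleated surface and take a short pants decomposition of that surface. Condition (c) leaves only finitely many such decompositions, and this controls all simple arcs at once. For the converse we interpolate between pleated surfaces.

Pleated surfaces and their interpolation go back to Thurston \cite{thurston}; see also \cite{canary}. Gupta--Su \cite{guptasu} use pleated surfaces to dominate indiscrete representations, and bounded pants decompositions for arbitrary representations appear in Whang's work \cite{whang}. Proposition~\ref{prop:taut} is an analogue of the fact that Bowditch's conditions imply stability along simple curves, which is known for the $1$-holed torus \cite{leexu,series} and the $4$-holed sphere \cite{schlich}.

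\section{Representations of $\pi_1(F)$}

\subsection{Complex lengths}\label{sec:lengths}

Let $m\in\pi_1(F)$ be the loop around $p$. Fix a lift $M\in\SL$ of $\rho(m)$, with trace $2$ if $\rho(m)$ is parabolic, and let $s$ be an eigenvalue of $M$. There are two ways to slide the ends of $\sigma\in\arcs$ along $p$ until they meet. They produce two simple loops, representing $\alpha$ and $\beta$, which can be written as $g$ and $gm$. This pair is unique up to conjugation by $\langle m\rangle$, and we call $g,gm$ the \emph{loops of $\sigma$}.

For each $g\in\pi_1(F)$ representing an essential simple closed curve we select a fixed point $g^\rho\in\hat{\mathbb{C}}$ of $\rho(g)$. We do so equivariantly under conjugation and subject to the following rules.
\begin{itemize}
\item Let $g$ be twistable or $1$-sided. If $\rho(g)$ is loxodromic, then $g^\rho$ is attracting. If $\rho(g)$ is elliptic, then $g^\rho\neq(g^{-1})^\rho$.
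\item If $g$ is $1$-sided, then $(g^2)^\rho=g^\rho$.
\item If $g$ is peripheral, then $(g^{-1})^\rho=g^\rho$.
\end{itemize}
Our results hold for every such selection.

\begin{dfn}[Exponentiated half-lengths]
Let $g,gm$ be the loops of $\sigma$ and let $A\in\SL$ lift $\rho(g)$. Let $a$ and $b$ be the eigenvalues of $A$ and $AM$ on the lines $g^\rho$ and $(gm)^\rho$. We define
\[
u_\sigma:=-\epsilon_\sigma ab.
\]
This does not depend on the lift $A$.
\end{dfn}

We have $|u_\sigma|\leq e^{\frac12(\len{\alpha}+\len{\beta})}$, and the ratio of the two sides is bounded independently of $\sigma$. Reversing $\sigma$ inverts the eigenvalue of a peripheral cuff and otherwise leaves $u_\sigma$ unchanged. Hence for type-preserving $\rho$ the number $u_\sigma$ depends only on $\{\alpha,\beta\}$, and it defines the summand in \eqref{eq:mcshane}.

If $\epsilon_\sigma=-1$, then the second boundary component of the $1$-holed M\"obius band is represented by $g^2m$, and
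\begin{align}\label{eq:trace}
\tr A\,\tr AM=\tr A^2M+\tr M.
\end{align}

\begin{note}\label{note:sign}
Suppose that $\rho$ is type-preserving and Fuchsian. The three traces of a hyperbolic pair of pants have negative product, so $ab<0$ when $\epsilon_\sigma=1$. When $\epsilon_\sigma=-1$ we have $\tr A^2<0$, hence $\tr A^2M>0$, and \eqref{eq:trace} gives $ab>0$. Thus $u_\sigma=e^{\frac12(\len{\alpha}+\len{\beta})}>1$. By continuity, our summands agree with those of \cite{amsgroups,huang} on quasifuchsian space.
\end{note}

\begin{lem}[Gap formula]\label{lem:gap}
Suppose that $A$ and $M$ have no common fixed point, and put $z=g^\rho$ and $z'=(gm)^\rho$. Then
\[
z-z'=\frac{\epsilon_\sigma}{u_\sigma+\epsilon_\sigma}\ \text{ if }M=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right],
\qquad
\frac{z}{z'}=\frac{u_\sigma+\epsilon_\sigma s}{u_\sigma+\epsilon_\sigma s^{-1}}\ \text{ if }M=\left[\begin{smallmatrix}s&0\\0&s^{-1}\end{smallmatrix}\right],
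\]
and no numerator or denominator vanishes.
\end{lem}

\begin{proof}
Let $(c,d)$ be the bottom row of $A$. By hypothesis $c\neq0$, and $M$ fixes neither $z$ nor $z'$. In the first case $a=cz+d$ and $b=cz'+c+d$, while
\[
c=\tr AM-\tr A=(b-a)\left(1-\tfrac1{ab}\right).
\]
Hence $ab\neq1$ and $z-z'=1+\frac{a-b}{c}=\frac1{1-ab}$. In the second case $a=cz+d$ and $b=csz'+d/s$, while $(s-s^{-1})d=s\tr A-\tr AM$. Hence
\[
(s-s^{-1})cz=\left(b-\tfrac as\right)\left(1-\tfrac{s}{ab}\right),\qquad
(s-s^{-1})cz'=\left(b-\tfrac as\right)\left(1-\tfrac{1}{abs}\right).
\]
Both quantities are nonzero, and we take their quotient.
\end{proof}

\subsection{Short pants decompositions}

In the rest of this section $F$ may be any compact connected surface with nonempty boundary and $\chi(F)<0$. A \emph{pants decomposition} is a collection of disjoint twistable or $1$-sided curves which cuts $F$ into pairs of pants.

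\begin{lem}[Bers; see {\cite[Chapter 5]{buser}}]\label{lem:bers}
Every hyperbolic structure on $F$ whose boundary geodesics have length at most $R'$ has a pants decomposition by curves of length at most some $L(F,R')\geq R'$.
\end{lem}

\begin{proof}
We recall the argument, which does not use an orientation. Push a boundary component inwards through equidistant curves until the curve first touches itself or the boundary. At this time its length is at most its original length plus the area of $F$. This produces either a pair of pants, or a $1$-holed M\"obius band together with a $1$-sided curve in it, with all lengths bounded. Remove this piece and repeat.
\end{proof}

Fix a pants decomposition $P$ and a hyperbolic structure $X$ with geodesic boundary or cusps. A \emph{wall} is a lift to the universal cover of a curve of $P$ or of a boundary component. The walls over a cusp are ideal points. A \emph{passage} is an ordered pair $(W,W')$ of distinct walls joined by a lift of a simple arc in one of the pairs of pants. A pair of pants has six essential simple arcs, so $\pi_1(F)$ acts on passages with finitely many orbits. This action is free.

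For each passage choose generators $w,g$ for the stabilizer of the lifted pair of pants, such that $w$ preserves $W$ and $g,gw$ are the loops of a simple arc based at that cuff. We make these choices equivariantly, and by copying a fixed choice in a model pair of pants. Let $x_X(W,W')$ be the point where the common perpendicular from $W$ to $W'$ leaves the standard half-collar of $W$. Recall that the half-collars of the three cuffs are disjoint, that they have width $\operatorname{arcsinh}(1/\sinh\frac\ell2)$ for a cuff of length $\ell$, and that their inner boundaries have length at most $\ell+2$ \cite[Chapters 3 and 4]{buser}.

\begin{lem}[Passages]\label{lem:passage}
Suppose that the curves of $P$ and $\partial F$ have $X$-length at most $L$. There are $\eta,C>0$, depending only on $L$, such that
\begin{enumerate}
\item distinct walls are at distance at least $\eta$;
\item for each passage $(W,W')$, every geodesic segment from $W$ to $W'$ passes within $C$ of $x_X(W,W')$;
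\item the chosen generators $w,g$ move $x_X(W,W')$ by at most $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta$ be the width of the half-collar of a cuff of length $L$. This gives (1), and $x=x_X(W,W')$ is at distance at least $\eta$ from both walls. The line through $x$ orthogonal to the common perpendicular separates $W$ from $W'$. Both walls project orthogonally into a segment of this line, centered at $x$, of length bounded in terms of $\eta$. So does every geodesic between them, which gives (2). For (3), a pair of pants with its half-collars removed varies continuously with its cuff lengths in $[0,L]^3$. The displacements in question are therefore continuous functions on this compact cube.
\end{proof}

\subsection{Pleated surfaces for arbitrary representations}

Let $V$ consist of one point on each boundary component of $F$, and let $\tilde V$ be its preimage in the universal cover. Our triangulations have vertex set $V$, and the boundary components count as edges.

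\begin{dfn}[Dominating surfaces]
A \emph{dominating surface} for $\rho$ consists of
\begin{itemize}
\item a hyperbolic structure $X$ on $F-V$ glued from finitely many ideal polygons with vertices at $V$, the union of whose edges we call $E$;
\item a $\rho$-equivariant map $f:\tilde E\to\HH^3$ which is $1$-Lipschitz for the distance of $\tilde X$.
\end{itemize}
\end{dfn}

Every end of $X$ is a simply connected spike between two boundary edges. Thus $X$ is complete, has no cusps, and has a compact convex core homeomorphic to $F$. Walls, half-collars and boundary lengths of $X$ will refer to this core. Applying $f$ to a $\langle\gamma\rangle$-orbit shows that
\begin{align}\label{eq:dominate}
\len{\gamma}\leq\ell_X(\gamma)\quad\text{for all }\gamma\in\pi_1(F).
\end{align}

An \emph{$R$-placement} is a $\rho$-equivariant map $v\mapsto q_v$ from $\tilde V$ to $\HH^3$ such that $d(q_v,q_w)\leq R$ whenever $v,w$ are joined by a boundary edge. Such maps exist when $R$ exceeds the translation lengths of all boundary components. They form a product of convex sets, and hence a path-connected set.

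\begin{prop}[Pleated surfaces]\label{prop:pleated}
There is $R'=R'(F,R)$ such that, for any $\rho$, each $R$-placement $q$ and triangulation $T$ determine a dominating surface $X(q,T)$, with edge set $T$ and boundary lengths at most $R'$, satisfying the following.
\begin{enumerate}
\item The edge from $v$ to $w$ is mapped into the segment $[q_v,q_w]$.
\item If $x,x'$ lie on the same edge, and each is moved at most $D$ by some nontrivial element of $\pi_1(F)$, then $d(f(x),f(x'))\geq d(x,x')-C(D)$.
\item Any two of the surfaces $X(q,T)$ are joined by finitely many continuous paths of dominating surfaces with boundary lengths at most $R'$. The edge set is fixed along each path, and an edge may be inserted or deleted where two paths meet.
\end{enumerate}
\end{prop}

\begin{proof}
To avoid degenerate triangles we enlarge $\HH^3$. Use the hyperboloid model in $\RR^{3,1}$, and adjoin orthonormal spacelike vectors $e_v$, for $v\in\tilde V$, orthogonal to $\RR^{3,1}$. The group $\pi_1(F)$ acts on the enlarged space by $\rho$ and by permuting the $e_v$. The vectors $z_v=q_v+e_v$ are null, and
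\[
\lambda_{vw}^2:=-\langle z_v,z_w\rangle=\cosh d(q_v,q_w)\qquad(v\neq w).
\]
Any three of them span an ideal triangle. Gluing these triangles according to $T$ gives $X=X(q,T)$, together with an equivariant $1$-Lipschitz map $\Phi$ from $\tilde X$ to the enlarged hyperboloid which is isometric on each triangle. Let $f$ be $\Phi$ followed by the nearest-point projection to $\HH^3$. This projection deletes the $e_v$-components and rescales, so (1) holds.

The $z_v$ determine horocycles in the spikes of $X$, for which the $\lambda_{vw}$ are Penner's $\lambda$-lengths \cite{penner}. The distance between the two horocycles along an edge is $\log\lambda_{vw}^2\in[0,d(q_v,q_w)]$. The horocyclic arc at the corner $v$ of a triangle $vww'$ has length $\lambda_{ww'}/(\lambda_{vw}\lambda_{vw'})$, which is at most $\sqrt2$ by the triangle inequality. A peripheral loop is formed by the horocyclic arcs at a vertex and one truncated boundary edge. Its length is thus at most $R$ plus $\sqrt2$ times the number of corners.\medskip

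For (2), write $\Phi(x)=tz_v+t'z_w$ and $n^2=t^2+t'^2$, so that $\sinh d(\Phi(x),f(x))=n$. A nontrivial $\gamma$ fixes no vertex and does not exchange $v$ and $w$. Therefore
\[
\cosh d(\Phi(x),\Phi(\gamma x))\geq(1+n^2)-tt'\geq1+\tfrac12n^2.
\]
So $\Phi(x)$ and $\Phi(x')$ are within a distance of $\HH^3$ bounded in terms of $D$. Since $\Phi$ is isometric on the edge, (2) follows.\medskip

For (3), the construction depends continuously on $q$, and any two triangulations are related by flips \cite{hatcher}. Consider a flip in a quadrilateral with lifted vertices $1,2,3,4$, and put $\Lambda=\lambda_{12}\lambda_{34}+\lambda_{23}\lambda_{41}$. Ptolemy's inequality for the four ideal points $z_i$ says that $\lambda_{13}\lambda_{24}\leq\Lambda$. For $\lambda\in[\lambda_{13},\Lambda/\lambda_{24}]$, replace the two triangles by the decorated ideal quadrilateral in $\HH^2$ which has the same side $\lambda$-lengths and whose diagonals have $\lambda$-lengths $\lambda$ and $\Lambda/\lambda$. This path joins the surfaces of the two triangulations.

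Keep $\Phi$ and $f$ unchanged on the remaining edges. A point on a side of the quadrilateral is a positive combination of two null vectors, and its $\Phi$-image is the same combination of the corresponding $z_i$. So the $\cosh$ of the distance between two such points is a positive combination of squared $\lambda$-lengths, with the same coefficients before and after applying $\Phi$. As $\lambda\geq\lambda_{13}$ and $\Lambda/\lambda\geq\lambda_{24}$, the map $\Phi$ is $1$-Lipschitz on the boundary of the quadrilateral. Subdividing geodesics at edges shows that it is $1$-Lipschitz on $\tilde E$. Finally, the horocyclic length at each corner of the quadrilateral is monotone in $\lambda$, hence at most $2\sqrt2$. The boundary lengths therefore stay bounded.
\end{proof}

\section{Simple geodesics on $F$}\label{sec:simple}

From now on $\chi(F)\leq-2$. Take $R$ larger than the translation lengths of the boundary components, and let $L=L(F,R')$ be given by Proposition~\ref{prop:pleated} and Lemma~\ref{lem:bers}. This is the constant of Theorem~\ref{thm:main}. \emph{In this section and the next we assume condition (c).} Constants denoted by $C$ may depend on $\rho$ and may change from line to line.

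\subsection{The Fuchsian gaps}

Fix a finite-area cusped hyperbolic structure $X_0$ on the interior of $F$. Identify its universal cover with the upper half-plane so that $m$ acts by $z\mapsto z+1$. For $x\in\RR$ let $r_x$ be the geodesic from $\infty$ to $x$, and let $g^+$ denote the attracting or parabolic fixed point of $g\in\pi_1(F)$.

A lift of $\sigma\in\arcs$ starting at $\infty$ ends at $g\infty$, where $g,gm$ are loops of $\sigma$. Its \emph{gap} is the open interval between $g^+$ and $(gm)^+$, which contains $g\infty$. By Lemma~\ref{lem:gap} and Note~\ref{note:sign}, $g^+$ is the right endpoint if $\epsilon_\sigma=1$ and the left endpoint if $\epsilon_\sigma=-1$. We use the following known description.

\begin{thm*}[Structure of simple rays {\cite{mcshane,norbury}, \cite[\S3]{huang}}]
The gaps are pairwise disjoint. Their complement is a closed set of measure zero, and $r_x$ projects to a simple geodesic for each $x$ in it. Let $\KK$ be the set of non-isolated points of this complement. For $x\in\KK$, the ray $r_x$ neither ends at a cusp nor spirals to a $1$-sided geodesic. Each component of $\RR-\KK$ contains at most three gaps.
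\end{thm*}

The union of all complete simple geodesics has Hausdorff dimension $1$, by the Birman--Series theorem \cite{birmanseries} applied to an orientable cover. Hence $\KK$ has Hausdorff dimension $0$.

\subsection{Taut sequences}

Let $\mathcal{P}$ be the set of pants decompositions whose curves all satisfy $\len{\gamma}\leq L$. It is finite by (c). Fix a continuous $\rho$-equivariant map $\tau:\tilde X_0\to\HH^3$, and fix $\eta>0$ for which Lemma~\ref{lem:passage} holds both for the bound $L$ and for $X_0$ with each $P\in\mathcal{P}$.

Given $P\in\mathcal{P}$, a lift of a simple geodesic on $X_0$ meets a sequence of walls $(W_i)$, in which we include cusps at its ends. Consecutive walls form passages. We call the points
\[
y_i=\tau\big(x_{X_0}(W_{i-1},W_i)\big)\in\HH^3
\]
the \emph{anchors} of the sequence.

\begin{dfn}[Tautness]
The sequence is \emph{taut}, with constant $C_0$, if on each finite range of indices there are real numbers $t_i$ such that
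\begin{align}\label{eq:taut}
t_j-t_i\geq\eta(j-i-1)\quad\text{and}\quad\big|d(y_i,y_j)-(t_j-t_i)\big|\leq C_0\qquad\text{for }i<j.
\end{align}
\end{dfn}

\begin{prop}\label{prop:taut}
There is $C_0$ with the following property. For each triangulation $T$ there is $P\in\mathcal{P}$ for which the wall sequences of all interior edges of $T$ are taut.
\end{prop}

\begin{proof}
Let $X=X(q,T)$ for an $R$-placement $q$, and let $P$ be given by Lemma~\ref{lem:bers}. Then $P\in\mathcal{P}$ by \eqref{eq:dominate}. The wall sequence of an edge is determined topologically, so it is the same in $X$ as in $X_0$. By Lemma~\ref{lem:passage}, the edge contains a point $x_i$ between $W_{i-1}$ and $W_i$ which is moved at most $3C$ by the generators $w,g$ chosen for this passage. Then $\rho(w)$ and $\rho(g)$ move $f(x_i)$ by at most $3C$.

The set of points of $\HH^3$ with this last property is closed and convex. It is bounded, since otherwise $\rho(w)$ and $\rho(g)$ would fix a common point at infinity. There are finitely many $P$ and finitely many orbits of passages, so $d(f(x_i),y_i)$ is uniformly bounded. Let $t_i$ be the arclength coordinate of $x_i$ along the edge. Then \eqref{eq:taut} follows from Lemma~\ref{lem:passage}(1) and Proposition~\ref{prop:pleated}(2).
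\end{proof}

\subsection{The limit map}

\begin{prop}\label{prop:limit}
For $x\in\KK$, the path $\tau\circ r_x$ converges to a point $\xi(x)\in\hat{\mathbb{C}}$. The map $\xi:\KK\to\hat{\mathbb{C}}$ is continuous, and its image has zero $1$-dimensional Hausdorff measure. Moreover $\xi(x+1)=\rho(m)\xi(x)$, and $\xi(g^+)=g^\rho$ whenever $g$ is twistable and $g^+\in\KK$.
\end{prop}

\begin{proof}
If $x=g^+$ with $g$ twistable, then $\tau\circ r_x$ eventually stays near a forward orbit of $\rho(g)$. It converges to $g^\rho$ because $\rho(g)$ is loxodromic or parabolic. The equivariance under $m$ is clear once the limits exist.

Let $\mathcal{A}\subset\RR$ be the set of endpoints of the lifts starting at $\infty$ of arcs in $\arcs$. Let $\mathcal{A}_P$ consist of those whose wall sequence for $P$ is taut, and let $\KK_P\subset\KK$ be the set of accumulation points of $\mathcal{A}_P$. Every point of $\KK$ is a limit of distinct gaps, and every arc belongs to a triangulation. So by Proposition~\ref{prop:taut} the finitely many closed sets $\KK_P$ cover $\KK$. It suffices to work on a bounded part of one $\KK_P$. The first anchor $y_1$ then ranges over a finite set.\medskip

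\emph{Wall sequences.} Let $x\in\KK_P$, and begin its wall sequence with $W_0=\infty$. If $r_x$ crosses only finitely many walls, then its tail is a simple ray in a pair of pants. It therefore spirals to a twistable curve of $P$, and $x=\delta^+$ for an element $\delta$ representing that curve. In this case we append the axis of $\delta$ as the last wall $W_n$. The pair $(W_{n-1},W_n)$ is again a passage.

If $x'\in\KK\cup\mathcal{A}$ is close enough to $x$, then its sequence begins with any prescribed finite initial part of the sequence of $x$. This is clear for walls which are crossed. It also holds for an appended wall, because the walls forming a passage with $W_{n-1}$ have disjoint closures and accumulate only at the ends of $W_{n-1}$. If $W_n$ is appended and $x'\neq x$, then $r_{x'}$ crosses $W_n$. Its next anchor has the form
\begin{align}\label{eq:next}
y'_{n+1}=\rho(\delta)^ky,\quad\text{with $y$ in a fixed finite set and $k\to+\infty$ as $x'\to x$.}
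\end{align}
In particular $y'_{n+1}\to\xi(x)$. Taking $x'\in\mathcal{A}_P$, we also see that the sequence of each $x\in\KK_P$ is taut.\medskip

\emph{Existence of the limit.} Suppose that the sequence of $x$ is infinite. Then the segments of $r_x$ between consecutive walls, apart from the first, have bounded length. For otherwise $r_x$ would cross some curve of $P$ and also follow it arbitrarily closely for arbitrarily long times, which contradicts simplicity. By Lemma~\ref{lem:passage}(2), the image under $\tau$ of the $i$-th segment lies within a bounded distance of $y_i$, and consecutive anchors are a bounded distance apart. By \eqref{eq:taut} the anchors form a quasigeodesic, so $\xi(x)=\lim y_i$ exists.\medskip

\emph{Continuity.} In a taut sequence, $y_i$ lies within a uniform distance of $[y_1,y_j]$ for $j>i$. Let $j\to\infty$ or, if the sequence is finite, use \eqref{eq:next} with $x'\in\mathcal{A}_P$. We find that every anchor of $x\in\KK_P$ lies within a uniform distance of the ray $[y_1,\xi(x))$. In the ball model centered at a point $o$, this gives the Euclidean estimate
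\begin{align}\label{eq:shadow}
\norm{\xi(x)-y_i}\leq Ce^{-d(o,y_i)}\leq C'e^{-\eta i}.
\end{align}
Continuity on $\KK_P$ at points with infinite sequence follows at once. At the other points, apply the first inequality to $x'$ and $y'_{n+1}$.\medskip

\emph{Measure.} Only countably many $x$ have a finite sequence. Each of the others lies in some $\KK_{P,k}$, the set where the segments considered above have length at most $k\in\mathbb{N}$. For $x\in\KK_{P,k}$ the ray $r_x$ crosses $W_{i+1}$ at Euclidean height at least $ce^{-ki}$. If $|x-x'|\leq c'e^{-ki}$ with $c'$ small, then $r_{x'}$ passes at distance less than $\eta$ from this crossing point. It therefore crosses $W_i$ and shares the anchor $y_i$. By \eqref{eq:shadow}, $\xi$ is H\"older continuous on $\KK_{P,k}$. Hence $\xi(\KK_{P,k})$ has Hausdorff dimension $0$.
\end{proof}

\section{Identities for representations satisfying condition (c)}

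\subsection{Absolute convergence}

\begin{prop}\label{prop:converge}
Condition (c) implies condition (a).
\end{prop}

\begin{proof}
We first replace arcs by multicurves. Let $\Sigma$ be the pair of pants or $1$-holed M\"obius band of $\sigma\in\arcs$. If $\Sigma$ is a pair of pants and one of its cuffs bounds a M\"obius band, add that band to $\Sigma$. Let $c$ be the union of the non-peripheral boundary components of $\Sigma$. Since $\chi(\Sigma)=-1>\chi(F)$, it consists of one twistable curve or of two distinct ones. It is the frontier of $\Sigma$, so it meets each closed curve an even number of times. Each $c$ arises from at most six oriented arcs.

Write $\len{c}$ for the sum of the translation lengths of the components of $c$. Then $|u_\sigma|^{-1}\leq Ce^{-\len{c}/2}$. This is immediate if $\epsilon_\sigma=1$, and it follows from \eqref{eq:trace} if $\epsilon_\sigma=-1$. It remains to sum $e^{-\len{c}/2}$.\medskip

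Given $c$, let $T_n$ be obtained from a fixed triangulation by $n$ Dehn twists along each component of $c$. Proposition~\ref{prop:taut} assigns the same $P\in\mathcal{P}$ to infinitely many $T_n$. Let $\gamma$ be a component of $c$ which is not in $P$. For large $n$, any given finite part of the wall sequence of $\gamma$ occurs in that of an edge of $T_n$. So the sequence of $\gamma$ is taut.

Its anchors satisfy $y_{i+N}=\rho(\gamma)y_i$, where $N$ is the intersection number of $\gamma$ with $P$. Apply \eqref{eq:taut} to $j$ periods, divide by $j$ and let $j\to\infty$. For any set $I$ of indices in one period we obtain
\begin{align}\label{eq:lower}
\len{\gamma}\geq\eta N\quad\text{and}\quad\len{\gamma}\geq\sum_{i\in I}\big(d(y_i,y_{i+1})-C_0\big).
\end{align}

The multicurve $c$ is determined by its Dehn--Thurston coordinates (see \cite{papapenner} for nonorientable surfaces). These are its intersection numbers $n_\delta$ with the curves $\delta\in P$ and its twists $k_\delta\in\mathbb{Z}$ about the $2$-sided ones. If $n_\delta=0$, then $k_\delta\in\{0,1\}$ records whether $\delta\subset c$. If $n_\delta>0$, then each strand of $c$ crossing $\delta$ winds around it $k=k_\delta/n_\delta+O(1)$ times. The anchors on the two sides of this crossing are then a translate of $(y,\rho(\delta)^ky')$, with $y,y'$ in a fixed finite set. As $\rho(\delta)$ is loxodromic or parabolic, their distance is at least $2\log(1+|k_\delta|/n_\delta)-C$.

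Since $n_\delta$ is even, we may use two crossings of each such $\delta$ in \eqref{eq:lower}. Thus
\[
\len{c}\geq\eta\sum_\delta n_\delta\quad\text{and}\quad\len{c}\geq4\,{\sum_\delta}'\log\left(1+\frac{|k_\delta|}{n_\delta}\right)-C,
\]
where the prime restricts to $2$-sided $\delta$ with $n_\delta>0$. Averaging these bounds with weights $\frac14$ and $\frac34$ gives
\[
e^{-\len{c}/2}\leq Ce^{-\frac\eta8\sum n_\delta}\,{\prod_\delta}'\left(1+\frac{|k_\delta|}{n_\delta}\right)^{-3/2}.
\]
We have $\sum_{k\in\mathbb{Z}}(1+|k|/n)^{-3/2}\leq1+4n$. So the multicurves assigned to $P$ contribute at most
\[
C\prod_{\delta\in P}\sum_{n\geq0}(2+4n)e^{-\eta n/8}<\infty,
\]
and $\mathcal{P}$ is finite.
\end{proof}

\subsection{Width formula}

The group $\langle g,m\rangle$ of an arc always contains the group of a pair of pants. Hence $\rho(m)\neq1$, and Lemma~\ref{lem:gap} applies to every arc. Normalize $M$ as in that lemma, and define a domain $\Omega$, a $1$-form $\omega$ and numbers $I_\sigma$ by
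\begin{align*}
\Omega&=\mathbb{C},&\omega&=dz,&I_\sigma&=\frac1{u_\sigma+\epsilon_\sigma}&&\text{if $M$ is parabolic,}\\
\Omega&=\mathbb{C}-\{0\},&\omega&=\frac{dz}z,&I_\sigma&=\epsilon_\sigma\log\frac{u_\sigma+\epsilon_\sigma s}{u_\sigma+\epsilon_\sigma s^{-1}}&&\text{otherwise,}
\end{align*}
using the principal logarithm. The flat metric $|\omega|$ on $\Omega$ is complete and bounds a multiple of the spherical metric. By Proposition~\ref{prop:converge}, $\sum|I_\sigma|<\infty$.

Extend $\xi$ to all endpoints of gaps by $\xi(g^+)=g^\rho$. This is well-defined by the rules of \S\ref{sec:lengths}, and it agrees with Proposition~\ref{prop:limit} on $\KK$. By Lemma~\ref{lem:gap}, we can extend $\xi$ across each gap of $\sigma$ as a constant-speed flat geodesic in $\Omega$ along which $\omega$ has integral $I_\sigma$. The resulting map $\xi:\RR\to\hat{\mathbb{C}}$ satisfies $\xi(x+1)=\rho(m)\xi(x)$. It is continuous, because $I_\sigma\to0$ and each component of $\RR-\KK$ contains at most three gaps.

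\begin{lem}[Width formula]\label{lem:width}
The path $\xi$ lies in $\Omega$. For $x<x'$ in $\KK$, the integral of $\omega$ along $\xi|_{[x,x']}$ is the sum of the numbers $I_\sigma$ over the gaps contained in $[x,x']$.
\end{lem}

For quasifuchsian representations this is the width formula of \cite{amsgroups,huang}. Our proof is that of the classical Banach--Zarecki criterion for absolute continuity.

\begin{proof}
Let $\varphi$ equal $I_\sigma/|J|$ on each gap $J$ of $\sigma$, and $0$ off the gaps. It is locally integrable. Let $U$ be a component of the nonempty open set $\xi^{-1}(\Omega)$. Let $Z:U\to\mathbb{C}$ be $\xi$ itself in the parabolic case, and a continuous logarithm of $\xi$ otherwise.

Let $[x,x']\subset U$, and let $\pi$ be the orthogonal projection onto a line through $Z(x)$ and $Z(x')$. The set $\pi Z([x,x'])$ contains the segment between these two points. The complement of the gaps contributes a set of length zero, by Proposition~\ref{prop:limit}, and $Z'=\varphi$ on the gaps. Hence
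\[
|Z(x')-Z(x)|\leq\int_x^{x'}|\varphi|.
\]
If $U$ had a finite endpoint, then $Z$ would have a finite limit there, and the endpoint would belong to $\xi^{-1}(\Omega)$. So $U=\RR$. The inequality also shows that $Z$ is locally absolutely continuous. As the gaps have full measure, $Z(x')-Z(x)=\int_x^{x'}\varphi$.
\end{proof}

Taking $x'=x+1$ in Lemma~\ref{lem:width} gives $\sum I_\sigma=1$ in the parabolic case and $\exp\sum I_\sigma=s^2$ otherwise. These are \eqref{eq:sum} and \eqref{eq:product}.

\section{Necessity of the conditions}

\emph{In this section we assume only condition (a).} We first transfer it to subsurfaces. Let $F'\subset F$ be a connected essential subsurface with $\chi(F')<0$, no boundary component of which is isotopic to $p$. Suppose that an embedded arc outside $F'$ joins $p$ to a boundary component $\delta$ of $F'$. We then call $(F',\delta)$ \emph{accessible}. The curve $\delta$ is twistable. The arc identifies $\delta$ with an element of $\pi_1(F)$, and identifies the free product $\pi_1(F')*\langle m\rangle$ with a subgroup of $\pi_1(F)$.

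Call $g\in\pi_1(F')$ a \emph{pants loop} if $g,g\delta$ are the loops of an essential simple arc in $F'$, based at $\delta$, which cuts out a pair of pants. The conjugates $\delta^ng\delta^{-n}$ are distinct pants loops for the same pair of pants.

Prolonging a pants loop $g$ to $p$ gives an arc in $\arcs$ whose loops are $g$ and one of $gm^{\pm1}$. Distinct $g$ lie in distinct double cosets of $\langle m\rangle$, so they give distinct arcs. Therefore (a) implies that, for every $B$,
\begin{align}\label{eq:sub}
\sum_{\substack{g\text{ a pants loop}\\ \len{g}\leq B}}\frac1{1+\max_\pm|\tr\rho(gm^{\pm1})|}<\infty,
\qquad\text{and hence}\qquad
\sum_{\substack{g\text{ a pants loop}\\ \len{g}\leq B}}\frac1{\norm{\rho(g)}}<\infty.
\end{align}
Here $\norm{A}=e^{d(o,Ao)/2}$ is the operator norm, with $o=(0,1)$ in the upper half-space $\mathbb{C}\times\RR_{>0}$.

\subsection{Elliptic curves and reducible pairs of pants}

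\begin{lem}\label{lem:nondeg}
Every twistable curve is sent to a loxodromic or parabolic element, and every pair of pants is irreducible.
\end{lem}

\begin{proof}
If $\delta$ is twistable and $\rho(\delta)$ is elliptic or trivial, then the powers of $\rho(\delta)$ are bounded. Dehn twisting an arc which crosses $\delta$ then gives infinitely many $\sigma$ with $u_\sigma$ bounded, contradicting (a).

Now suppose that a pair of pants $Q$ is reducible. If $\delta$ is a twistable cuff of $Q$ and $h\in\pi_1(Q)$, then $\rho(\delta)$ and $\rho(h)$ are simultaneously triangular. So
\[
\norm{\rho(\delta^nh\delta^{-n})}=O(|n|)\quad\text{as $n\to+\infty$ or as $n\to-\infty$.}
\]
If $p$ is not a cuff of $Q$, then $(Q,\delta)$ is accessible for some cuff $\delta$. The conjugates of a pants loop of $Q$ then contradict \eqref{eq:sub}. If $p$ is a cuff of $Q$, then since $\chi(F)\leq-2$ there is another pair of pants $F'$ adjacent to $Q$ along a cuff $\delta$. Join $p$ to $\delta$ inside $Q$, and let $g$ be a pants loop of $F'$. Then
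\[
|\tr\rho(\delta^ng\delta^{-n}m^{\pm1})|=|\tr\rho(g\,\delta^{-n}m^{\pm1}\delta^n)|=O(|n|)
\]
in one direction, which again contradicts \eqref{eq:sub}.
\end{proof}

\subsection{Properness}

The delicate case of the next proposition is that of a parabolic $\rho(\delta)$. Short curves in $F'$ might then escape along the horospheres of $\rho(\delta)$ while the summands tend to zero. Interpolation shows that they cannot escape fast enough for the series to converge.

\begin{prop}\label{prop:finite}
Let $(F',\delta)$ be accessible. For each $B$, only finitely many pairs of pants in $F'$ have $\delta$ as a cuff and have all cuffs of translation length at most $B$.
\end{prop}

\begin{proof}
Call these pairs of pants \emph{short}. For a pants loop $g$ and a constant $D$, let
\[
Y_g=\{y\in\HH^3:d(y,\rho(g)y)\leq D\text{ and }d(y,\rho(\delta)y)\leq D\}.
\]
This set is convex, and it is compact by Lemma~\ref{lem:nondeg}. Let $\mathcal{G}$ be the graph whose vertices are the pants loops with $Y_g\neq\emptyset$, up to conjugation by $\langle\delta\rangle$. Two vertices are adjacent if their sets meet modulo $\langle\rho(\delta)\rangle$.\medskip

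\emph{Step 1: for large $D$, one component of $\mathcal{G}$ contains a loop for every short pair of pants.}
Consider a dominating surface on $F'$ with bounded boundary lengths. Let $H$ be the $\delta$-invariant lift of the inner boundary of the half-collar of $\delta$. It meets $\tilde E$, since the complementary regions of $E$ are discs. Call $f(x)$ a \emph{mark} of the surface if $x\in\tilde E$ is within distance $1$ of $H$. By Lemmas~\ref{lem:bers} and~\ref{lem:passage},
\begin{itemize}
\item any two marks are a bounded distance apart modulo $\langle\rho(\delta)\rangle$;
\item each mark is moved a bounded distance by $\rho(\delta)$ and by $\rho(g)$, for some pants loop $g$.
\end{itemize}
The bounds depend only on the topology of the surface and the bound on its boundary lengths.

Apply this first with a short pair of pants $Q$ in place of $F'$. We obtain a pants loop $g$ of $Q$ and a point $y$ moved at most $D_0=D_0(B)$ by $\rho(g)$ and $\rho(\delta)$. Fix $R_1\geq D_0$ larger than the translation lengths of the components of $\partial F'$. On $F'$, choose an $R_1$-placement $q$ sending the base vertex $v$ on $\delta$ to $y$, and a triangulation $T$ having the loop $g$ as an edge. The edge from $v$ to $gv$ crosses $H$ and is mapped into $[y,\rho(g)y]$. So $X(q,T)$ has a mark within $D_0$ of $y$.

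Do this for two short pairs of pants, and join the resulting surfaces as in Proposition~\ref{prop:pleated}(3). A point of $\tilde E\cap H$ on one surface of a path gives a nearby mark on all nearby surfaces. By compactness, the two points $y$ are joined by a finite sequence of marks whose consecutive distances, modulo $\langle\rho(\delta)\rangle$, are uniformly bounded. For a sufficiently large $D$, independent of the two pairs of pants, the pants loops of these marks form a path in $\mathcal{G}$.\medskip

\emph{Step 2: every component of $\mathcal{G}$ is finite.}
Give the vertex $g$ the weight
\[
w(g)=\sum_{n\in\mathbb{Z}}\norm{\rho(\delta^ng\delta^{-n})}^{-1}.
\]
By \eqref{eq:sub} the total weight of $\mathcal{G}$ is finite. So it suffices to bound $w$ away from zero on each component. For every $y\in Y_g$, the triangle inequality gives
\begin{align}\label{eq:weight}
w(g)\geq e^{-D/2}\sum_{n\in\mathbb{Z}}e^{-d(o,\rho(\delta)^ny)}.
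\end{align}
If $\rho(\delta)$ is loxodromic, the points which it moves at most $D$ form a compact set modulo $\langle\rho(\delta)\rangle$, and we are done.

Otherwise conjugate so that $\rho(\delta)$ is $z\mapsto z+1$. For $y=(z,h)$ put $\psi(y)=1+|\operatorname{Im}z|+h$, which is a $\rho(\delta)$-invariant function. We have $e^{-d(o,y)}\geq h/(1+|z|^2+h^2)$, and at least $\psi(y)$ integers $n$ satisfy $|\operatorname{Re}z+n|\leq\psi(y)$. So \eqref{eq:weight} yields
\begin{align}\label{eq:height}
\frac{h}{\psi(y)}\leq2e^{D/2}w(g)\qquad\text{for }y=(z,h)\in Y_g.
\end{align}
Let $y_*=(z_*,h_*)$ be a highest point of $Y_g$. A geodesic segment whose ends are at horizontal distance $l$ reaches height at least $l/2$. By convexity, every $(z,h)\in Y_g$ thus satisfies $|z-z_*|\leq2h_*$. Hence
\[
\left|\frac{\psi(y)}{\psi(y_*)}-1\right|\leq\frac{3h_*}{\psi(y_*)}\leq6e^{D/2}w(g)\qquad\text{for }y\in Y_g.
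\]
It follows that the oscillation of $\log\psi$ on $Y_g$ is $O(w(g))$ for all but finitely many vertices. It is finite for every vertex by compactness. So these oscillations have a finite sum over $\mathcal{G}$.

Any two vertices of a component are joined by a path without repeated vertices. Therefore $\psi$ is bounded on the union of the sets $Y_g$ in that component. The height $h$ is bounded away from zero there, because $d(y,\rho(\delta)y)\leq D$. Now \eqref{eq:height} bounds $w$ away from zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have shown that (c) implies (a) and the identities. If (b) holds and a twistable curve $\delta$ is sent to an elliptic or trivial element, then Dehn twisting a simple closed curve which crosses $\delta$ contradicts properness. So (b) implies (c).

Assume (a). By Lemma~\ref{lem:nondeg}, only properness remains to be shown. It suffices to consider curves $\gamma$ which are twistable or $1$-sided. If $\len{\gamma}\leq B$, cut $F$ along $\gamma$ and apply Proposition~\ref{prop:pleated}, Lemma~\ref{lem:bers} and \eqref{eq:dominate} to each piece. This extends $\gamma$ to a pants decomposition all of whose cuffs have translation length at most some $B'$ independent of $\gamma$.

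Order the pairs of pants so that the first contains $p$ and each later one is adjacent to an earlier one. By (a) there are finitely many possibilities for the first. Given the first $j$, the next lies in a component $F'$ of their complement and is adjacent to a boundary component $\delta$ for which $(F',\delta)$ is accessible. By Proposition~\ref{prop:finite} there are finitely many possibilities for it. So there are finitely many such decompositions, and finitely many $\gamma$.
\end{proof}

\section{Identities for type-preserving representations}

\subsection{Removing the irreducibility condition}

\begin{proof}[Proof of Theorem~\ref{thm:tp}]
The series \eqref{eq:sum} contains each summand of \eqref{eq:mcshane} twice. By Theorem~\ref{thm:main}, we need only show that a proper type-preserving $\rho$ has no reducible pair of pants $Q$. As above, properness implies that twistable curves are loxodromic or parabolic.

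Suppose that $\rho(\pi_1(Q))$ fixes $\infty$, so that it consists of maps $z\mapsto\kappa z+c$. We call $\kappa$ the multiplier. Call a cuff of $Q$ \emph{free} if a different pair of pants lies on its other side. Since $\chi(F)\leq-2$, a free cuff $\delta$ exists. The two pairs of pants adjacent to $\delta$ contain infinitely many simple closed curves $\delta^ng\delta^{-n}g'$, with $g\in\pi_1(Q)$. If $\rho(\delta)$ were loxodromic, or if all multipliers of $Q$ were $1$, then $\rho(\delta^ng\delta^{-n})$ would be bounded in one direction. This contradicts properness.

So all free or peripheral cuffs have multiplier $1$, and the two cuffs other than $\delta$ have multipliers $\kappa^{\pm1}\neq1$. There are three possibilities.
\begin{itemize}
\item Both cuffs bound M\"obius bands, and $\delta^{-1}=\mu^2\nu^2$ with $\mu,\nu$ their cores. Then $\rho(\mu)$ and $\rho(\nu)$ fix $\infty$, and $\mu\nu$ has multiplier $\pm1$. The simple closed curves $\mu(\mu\nu)^n$ all have the same translation length.
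\item The cuffs are glued to form a $1$-holed torus. They are $\gamma$ and $t\gamma^{-1}t^{-1}$, where $t$ crosses $\gamma$ once and $\rho(\gamma)$ is loxodromic. Comparing multipliers shows that $\rho(t)$ fixes $\infty$. Translation length on this torus is then the absolute value of a linear function on its homology. It is bounded on infinitely many primitive classes.
\item The cuffs are glued to form a $1$-holed Klein bottle. They are $\gamma$ and $t\gamma t^{-1}$, and $\rho(t)$ sends the other fixed point of the loxodromic $\rho(\gamma)$ to $\infty$. In an eigenbasis of $\rho(\gamma)$, a diagonal entry of $\rho(t)$ vanishes. So the simple closed curves $t\gamma^n$ have bounded trace in one direction.
\end{itemize}
Each case contradicts properness.
\end{proof}

\begin{note}
For general boundary holonomy, irreducibility cannot be dropped from condition (b). Extend a geometrically finite once-punctured torus group with an accidental parabolic by the hyperelliptic involution. This gives a proper representation of the $4$-holed sphere group. Two of its boundary involutions have parabolic product, and hence a common fixed point.
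\end{note}

\subsection{Kleinian surface groups}

We use the following results of Thurston and Bonahon \cite{thurston,bonahon}; see \cite[\S2]{minsky} for an account. Let $S$ be orientable. The quotient of $\HH^3$ by a discrete faithful type-preserving representation of $\pi_1(S)$ is homeomorphic to $\operatorname{int}(S)\times\RR$. An end of the complement of its cusps is geometrically infinite exactly when a sequence of closed geodesics homotopic to simple curves on $S$ exits it, and these geodesics may be chosen to have bounded length. If there are no accidental parabolics, then there are two such ends. In that case every projective limit of an exiting sequence of simple curves is supported on the ending lamination of its end, and if both ends are geometrically infinite then their ending laminations intersect transversely.

\begin{proof}[Proof of Corollary~\ref{cor:kleinian}]
A geometrically finite group has finitely many closed geodesics of bounded length and finitely many cusps. The cusps have rank one since $\pi_1(F)$ is free. So $\rho$ is proper, which gives (1). In the situation of (2), a geometrically infinite end shows that $\rho$ is not proper.

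For (3) we argue in the spirit of Lee's work on twisted I-bundles over closed surfaces \cite{lee}. Let $dF$ be the orientable double cover of $F$, with covering involution $\iota$. The corresponding isometric involution of $\HH^3/\rho(\pi_1(dF))$ preserves orientation, whereas $\iota$ reverses it. Hence this isometry exchanges the two ends.

Suppose that infinitely many simple closed curves on $F$ have bounded length, and choose components $\gamma_n$ of their preimages in $dF$. After passing to a subsequence, the geodesics $\gamma_n$ exit one end. The geodesics $\iota\gamma_n$ then exit the other. But $\gamma_n$ and $\iota\gamma_n$ are equal or disjoint on $dF$, so the two ending laminations cannot intersect transversely. This contradiction shows that $\rho$ is proper.
\end{proof}

\subsection{Indiscrete representations}

\begin{proof}[Proof of Corollary~\ref{cor:indiscrete}]
Cut $F$ along a $1$-sided curve $\mu$ and collapse the new boundary component to a point. Give the result a hyperbolic structure $Z$ with a cone point of angle $\theta<\pi$ there and with cusps at $\partial F$. Keeping the other Fenchel--Nielsen coordinates fixed and taking $\theta$ small, we may assume that the cone point is the center of an embedded disc of large radius. Choose $\theta/\pi$ irrational.

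The holonomy of $Z$ takes values in $\mathrm{PGL}(2,\RR)\subset\PSL$, and sends $\mu^2$ to the rotation by $\theta$ about a point of $\HH^2$. Extend it to a type-preserving representation $\rho$ of $\pi_1(F)$ by sending $\mu$ to the rotation by $\pi+\theta/2$ about the same point. This element is elliptic of infinite order, so $\rho$ is indiscrete. We check that $\rho$ is proper.

As $\theta<\pi$, non-peripheral simple closed curves on $Z$ have geodesic representatives, and disjoint essential arcs based at the cone point straighten to non-crossing geodesic loops (see \cite{twzcone}). Only finitely many of either kind have bounded length. This deals with the curves disjoint from $\mu$.

Let $\gamma$ cross $\mu$ minimally in $k\geq1$ points, and straighten the $k$ arcs of $\gamma-\mu$ in $Z$. A lift of $\gamma$ develops to a broken geodesic in $\HH^2$. Number the crossing points along a lift of $\mu$ by $i\in\mathbb{Z}$, so that $\mu$ acts by $i\mapsto i+k$. On one side of this lift, the arc at crossing $i$ develops in a direction $\phi_i$, where $\phi_i$ is nondecreasing in $i$ and $\phi_{i+2k}=\phi_i+\theta$. On the other side, it continues in the direction $\phi_{i-k}+\pi+\theta/2$. So the broken geodesic turns by at most $\theta/2$ at each vertex.

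Its segments are long, and hence $\len{\gamma}$ is at least half the total length of the $k$ geodesic loops. There is no twisting about a $1$-sided curve, so these loops determine $\gamma$. Therefore $\rho$ is proper, and Theorem~\ref{thm:tp} applies.
\end{proof}

\end{document}
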